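# Contraction rates for Langevin dynamics at arbitrary friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under the assumptions of Eberle, Guillin and Zimmer, we show that kinetic Langevin dynamics contracts a weighted Kantorovich distance at a rate of the optimal order $\min(\gamma,\gamma^{-1})$ in the friction $\gamma$. The prefactor is uniform in $\gamma$. For product potentials, convex or not, the rate is dimension-free. In general, its leading dependence on barrier height and dimension is sharp. For forces that are contractive at large distances, we also prove dimension-free contraction in every $L^p$ Wasserstein distance, $p<\infty$, at every temperature, and we identify the friction threshold below which this fails.

## 1. Introduction

Let $U\in C^1(\mathbb R^d)$ have an $L$-Lipschitz gradient, put $b=-\nabla U$, and fix $\gamma,u>0$. We study the solution $Z_t=(X_t,V_t)$ of
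$$dX_t=V_t\,dt,\qquad dV_t=-\gamma V_t\,dt+u\,b(X_t)\,dt+\sqrt{2\gamma u}\,dB_t,\tag{1.1}$$
where $B$ is a Brownian motion in $\mathbb R^d$. Its semigroup and generator are denoted by $P_t$ and $\mathcal L$. For the potentials considered here, $\pi\propto e^{-U}dx$ is a probability measure and $\mu_*=\pi\otimes N(0,uI_d)$ is invariant. In sampling applications the friction $\gamma$ is a tuning parameter, so one wants bounds that are accurate for all of its values.

Eberle, Guillin and Zimmer [8, Theorem 2.3] combined reflection and synchronous coupling to prove $\mathcal W_\rho(\mu P_t,\nu P_t)\le e^{-ct}\mathcal W_\rho(\mu,\nu)$ for non-convex $U$, where $\rho$ is a semimetric with a Lyapunov weight. Their rate scales correctly when $\gamma^2$ is comparable to $Lu$. However, it is $O(\gamma^{-3})$ as $\gamma\to\infty$, at most $\exp(-\mathrm{const}\cdot\gamma^{-6})$ as $\gamma\to0$, and exponentially small in $d$ even for product potentials. All three losses are pointed out in [8, Section 2.6].

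Cheng et al. [7] and Schuh [24] later obtained dimension-free rates in $L^1$ Wasserstein distance, assuming large friction and convexity at large distances. Extensions of [8] to locally Lipschitz forces are given in [10, 15]. Monmarché [21] proved $L^p$ Wasserstein contraction for $p>1$ under conditions which make the synchronous coupling contract on average. He asked whether it holds for (1.1) at high temperature if $U$ is strongly convex outside a ball and $Lu\le\gamma^2$.

Analytic methods do give the order $\min(\gamma,\gamma^{-1})$, both in $L^2$ norms [4, 5] and in relative entropy [17, 18]; see also [25]. These bounds measure convergence towards $\mu_*$ and do not compare two solutions in terms of their initial distance. Cao, Lu and Wang [5] ask for Wasserstein bounds with the same rates.

We prove two results.

- Theorem 2.3 removes the three losses under exactly the hypotheses of [8], in an equivalent semimetric.
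- Theorem 2.9 extends the dimension-free contraction of [24] from $p=1$ to all $p<\infty$, under a weaker friction condition which is sharp. It answers Monmarché's question, at every temperature.

Unlike the bound in [8], ours carry a prefactor, so they give strict contraction only after a waiting time. We do not claim that the same rates hold with prefactor one, or that Markovian couplings attain them.

**Example 1.1 (Double-well potential).** Let $U(x)=U_1(x/a)$, where $U_1(x)=(|x|-1)^2/2$ for $|x|\ge1/2$ and $U_1(x)=1/4-x^2/2$ otherwise, as in [8, Example 1.1]. After moving one minimum to the origin, Corollary 2.6 gives contraction with a universal prefactor and rate
$$c\ \ge\ C^{-1}\min\big(\gamma,\ u\gamma^{-1}a^{-2}\big)\qquad\text{for all }a,u,\gamma>0,$$
where $C$ is universal. For $\sum_{i=1}^dU(x_i)$, which has $2^d$ wells, Theorem 2.3 gives the same rate with prefactor $O(\sqrt d)$. Here the rates in [8] and [24] are exponentially small in $d$.

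## 2. Main results

Outside Section 5, $C$ denotes universal constants whose values may change from line to line. We write $\mathcal W^p$ for the Euclidean $L^p$ Wasserstein distance and $H(\cdot\,|\,\cdot)$ for relative entropy.

### 2.1. Drift condition and Lyapunov function

The following hypothesis is [8, Assumption 2.1].

**Assumption 2.1.** $U\ge0$, $\nabla U$ is $L$-Lipschitz, and for some $A>0$ and $\lambda\in(0,1/4]$,
$$x\cdot\nabla U(x)/2\ \ge\ \lambda\big(U(x)+u^{-1}\gamma^2|x|^2/4\big)-A\qquad\text{for all }x.$$

It forces $\lambda\le2Lu\gamma^{-2}$. It also implies a logarithmic Sobolev inequality
$$H(h\pi\,|\,\pi)\le\frac1{2\kappa}\int\frac{|\nabla h|^2}{h}\,d\pi\tag{2.1}$$
for some $\kappa>0$, and necessarily $\kappa\le L$; see Appendix A. We fix any such $\kappa$.

We take the Lyapunov function of [8] and normalize it:
$$\mathcal V(x,v)=U(x)+\frac{|\gamma x+v|^2+|v|^2-\lambda\gamma^2|x|^2}{4u},\qquad N=\frac{d+A+4}{\lambda},\qquad G=\frac12+\frac{\mathcal V}{N}.$$

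**Lemma 2.2.** *Under Assumption 2.1, $(P_t\mathcal V^2)^{1/2}\le e^{-\lambda\gamma t}\mathcal V+N$ and $\int\mathcal V^2d\mu_*\le N^2$. In particular, $(P_tG^2)^{1/2}\le3G$.*

The proof is in Appendix A.

### 2.2. The semimetric

Let $\theta=\max(\gamma,\sqrt{Lu})$. For $z=(x,v)$ and $z'=(x',v')$, set
$$r(z,z')=\sqrt{L\theta/\gamma}\,\big(|x-x'|+\theta^{-1}|v-v'|\big),\qquad\rho(z,z')=\min(1,r(z,z'))\,\big(G(z)+G(z')\big).$$
Let $\mathcal W_\rho(\mu,\nu)$ be the infimum of $\int\rho\,d\Gamma$ over all couplings $\Gamma$ of $\mu$ and $\nu$. The product form of $\rho$ goes back to [13]. Up to parameter-dependent constants, both $\rho$ and the semimetric of [8] equal $\min(1,|z-z'|)(1+|z|^2+|z'|^2)$. Exponential rates therefore transfer from one to the other.

### 2.3. Main contraction result

**Theorem 2.3.** *Suppose that Assumption 2.1 holds. Then for all probability measures $\mu,\nu$ on $\mathbb R^{2d}$ and all $t\ge0$,*
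$$\mathcal W_\rho(\mu P_t,\nu P_t)\le C\sqrt D\;e^{-ct}\,\mathcal W_\rho(\mu,\nu),\tag{2.2}$$
*where*
$$c=\min\left(\lambda\gamma,\ \frac{\kappa u\gamma}{80(\sqrt{Lu}+2\gamma)^2}\right),\qquad D=\frac{(d+A+4)Lu}{\lambda\theta^2}+d\log\frac L\kappa .$$
*For $t\ge\theta/(Lu)$, the left side of (2.2) may be replaced by the larger quantity $\int G\,d|\mu P_t-\nu P_t|$.*

Thus the contraction factor is at most $e^{-ct/2}$ once $t\ge2c^{-1}\log(C\sqrt D)$. For a sum of $d$ copies of a one-dimensional potential, $L,\lambda,\kappa$ do not depend on $d$, while $A$ is linear in $d$. Then $c$ is dimension-free and $D=O(d)$.

Inserting Lu's entropy estimate [18] into the proof gives the accelerated rate for convex potentials.

**Corollary 2.4.** *Let $U$ be $m$-strongly convex with $L$-Lipschitz gradient and $U(0)=\min U=0$, and let $\gamma=\sqrt{mu}$. Then (2.2) holds with $\lambda=1/4$, $A=1$, $\kappa=m$ and the rate $c=\sqrt{mu}/52$.*

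Both statements are proved in Section 4.

### 2.4. Bounds under a simplified drift condition

The next hypothesis is that of [8, Corollary 2.9], without the restriction $\gamma^2\ge30Lu$ imposed there.

**Assumption 2.5.** $U(0)=\min U=0$, $\nabla U$ is $L$-Lipschitz, and there are $\ell\ge1$ and $\mathcal R>0$ such that $x\cdot\nabla U(x)\ge L|x|^2/\ell$ for $|x|\ge\mathcal R$.

Put
$$\bar\ell=\max(\ell,L\mathcal R^2/d),\qquad\mathcal B=(1-\ell^{-1})^2L\mathcal R^2/16 .$$

**Corollary 2.6.** *Under Assumption 2.5, Assumption 2.1 holds for every $\gamma>0$ with $\lambda=Lu/(4\ell\theta^2)$ and $A=L\mathcal R^2/8$. Moreover, (2.2) holds with prefactor $C\bar\ell d$ and rate*
$$c\ \ge\ \frac{\min(\gamma,\,Lu/\gamma)}{C\,d^2\,\bar\ell^{\,3}}\;(e\bar\ell)^{-d/2}\,e^{-\mathcal B}.\tag{2.3}$$

Each of the three main factors in (2.3) is needed.

**Proposition 2.7.** *Let $u=L=1$, and take $\lambda,A$ as in Corollary 2.6. In each case below there is a potential satisfying Assumption 2.5 for which any bound of the form (2.2), with prefactor $C_1\ge1$ and rate $c$, obeys the stated inequality.*

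1. *For all parameters, $c\le\min(\gamma/2,2/\gamma)$.*
2. *For $d=1$ and $\mathcal B\ge3$, $c\le8e^{-\mathcal B}\log(6C_1)$.*
3. *For $\ell\ge C$, $c\le(C/\ell)^{d/2}\log(6C_1)$.*

The corollary is proved in Appendix A and the proposition in Section 6.

### 2.5. Contraction without a weight

In this subsection the force $b$ in (1.1) need not be a gradient.

**Assumption 2.8.** The force $b$ is $L$-Lipschitz. There are a symmetric matrix $K\ge kI_d$ and constants $\eta,M\ge0$ such that $u^2\eta^2<\gamma^2(uk-\gamma^2/4)$ and
$$|b(x)-b(y)+K(x-y)|\le\eta|x-y|+M\qquad\text{for all }x,y.$$

This is a condition on $\gamma$ and the drift $ub$ alone. It does not restrict the strength of the noise.

**Theorem 2.9.** *Under Assumption 2.8, for all $p\in[1,\infty)$, all $t\ge0$ and all $\mu,\nu$,*
$$\mathcal W^p(\mu P_t,\nu P_t)\le C_p\,e^{-ct/p}\,\mathcal W^p(\mu,\nu).\tag{2.4}$$
*Here $c>0$ depends only on $\gamma,u,L,k,\eta,M$, and $C_p$ depends only on these and on $p$.*

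Schuh [24] assumes $b(x)=-K_0x+g(x)$, where $K_0\ge k_0I_d$, $g$ is $L_g$-Lipschitz, $(g(x)-g(y))\cdot(x-y)\le0$ for large $|x-y|$, and $2uL_g^2<k_0\gamma^2$. This implies Assumption 2.8, even without the factor $2$: take $K=K_0+\frac{\gamma^2}{2u}I_d$ and $\eta^2=L_g^2+\gamma^4/(4u^2)$.

**Theorem 2.10.** *Let $0<m_1\le m_2$, $\gamma_*=\sqrt{um_2}-\sqrt{um_1}$ and $b=-\nabla U$.*

1. *If $\gamma>\gamma_*$, then (2.4) holds whenever $\nabla U$ is Lipschitz and $m_1I_d\le\nabla^2U\le m_2I_d$ outside a ball.*
2. *If $\gamma<\gamma_*$, there are an $m_1$-strongly convex $U$ on $\mathbb R^4$ with $m_2$-Lipschitz gradient and a constant $\sigma>0$ such that*
$$\sup_{z\ne z'}\frac{\mathcal W^1(\delta_zP_t,\delta_{z'}P_t)}{|z-z'|}\ge e^{\sigma t}\qquad\text{for all }t\ge0 .$$

Monmarché [20] found the threshold $\gamma_*$ for contraction with prefactor one in a Euclidean norm. Part 2 shows that below it no prefactor helps. In particular, the weight cannot be dropped from Theorem 2.3, nor from Corollary 2.4 when $L>4m$. For Example 1.1 one has $\gamma_*=0$, so (2.4) holds at every friction.

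### 2.6. Parameter dependence

We compare (2.3) with [8, Theorem 2.3 and Corollary 2.9].

*Overdamped case, $\gamma\to\infty$.* The order improves from $\gamma^{-3}$ to $\gamma^{-1}$.

*Underdamped case, $\gamma\to0$.* The rate in [8] contains a factor $e^{-\Lambda}$ with $\Lambda\ge(Lu\gamma^{-2})^3$. Ours is linear in $\gamma$. Since the prefactor stays bounded, distances halve in time $O(\gamma^{-1})$, with no logarithmic correction.

*High barriers, $L\mathcal R^2\to\infty$.* The exponent $(\ell-1)L\mathcal R^2/4$ is replaced by the sharp value $\mathcal B$, which is at least $16$ times smaller.

*High dimension, $d\to\infty$.* The exponent $2\ell d$ is replaced by $\frac d2\log(e\ell)$, which is sharp up to $O(d)$. The standard bound on $\kappa$ for dissipative potentials [23] also has an exponent of order at least $\ell d$, so we prove a better one in Lemma A.1.

### 2.7. Outline of the proofs

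We treat short and long times separately. In Section 3, a change of measure converts closeness of starting points into closeness in total variation. In Section 4, an entropy inequality controls the remaining mass, and a maximal coupling finishes the proof of Theorem 2.3. Transferring decay between norms by regularization is an idea we take from [19]. The main difficulty is to bound the entropy of $\delta_zP_t$ uniformly as $\gamma\to0$. Uniform smoothing at small noise was proved for other equations, by other methods, in [2].

Theorem 2.9 requires passing from total variation back to $\mathcal W^p$ while keeping a bound linear in $|z-z'|$. In Section 5 we do this by a Poincaré inequality for $\delta_zP_t$, with a loss in the exponent, that is uniform in $z$, $t$ and $d$.

The process $(\sqrt L\,X_{t/\sqrt{Lu}},\,V_{t/\sqrt{Lu}}/\sqrt u)$ solves (1.1) with $u=L=1$ and friction $\gamma/\sqrt{Lu}$. All statements are compatible with this scaling. **From now on $u=L=1$**, unless stated otherwise, and
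$$T=\max(1,\gamma),\qquad\|(x,v)\|=|x|+|v|/T,\qquad r(z,z')=\sqrt{T/\gamma}\,\|z-z'\| .$$
Then $D=N/T^2+d\log(1/\kappa)\ge(d+4)/2$, because $\lambda T^2\le2$. Also,
$$\mathcal V\ge U+\tfrac18\big(|\gamma x+v|^2+|v|^2\big),\qquad\text{so}\qquad\|z\|\le7\gamma^{-1}\sqrt{\mathcal V(z)}.\tag{2.5}$$

## 3. Couplings on a short time interval

Let $\psi(t)=(1-e^{-\gamma t})/\gamma$. Then $\psi\le1/T$ on $[0,T]$.

**Lemma 3.1.** *Let $b$ be $1$-Lipschitz. Two solutions of (1.1) driven by the same Brownian motion satisfy $\|Z_t-Z_t'\|\le7\|Z_0-Z_0'\|$ for $t\le T$.*

*Proof.* Let $y=X-X'$ and $\delta=\|Z_0-Z'_0\|$. Then
$$y_t=y_0+\psi(t)\dot y_0+\int_0^t\psi(t-s)\big(b(X_s)-b(X_s')\big)\,ds.$$
Gronwall's lemma gives $|y_t|\le e\delta$. Differentiating the formula gives $|\dot y_t|\le|\dot y_0|+e\delta/T$. Finally, $2e+1\le7$. ∎

The next construction is a coupling by change of measure, as in Guillin and Wang [11]. We choose the shift so that the estimate is uniform in $\gamma$.

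**Lemma 3.2.** *Let $b,b'$ be Lipschitz forces with semigroups $P,P'$, and suppose $|b(x)-b'(x')|\le|x-x'|+h$ for all $x,x'$. Let $Z$ be the solution with force $b$ started at $z$, and put $\sigma^2=\frac T{2\gamma}(12\|z-z'\|+h)^2$. There is a probability density $\mathcal E$, measurable at time $T$, such that $Z_T$ has law $\delta_{z'}P'_T$ under $\mathcal E\,d\mathbb P$, and*
$$\mathbb E[\mathcal E\log\mathcal E]\le\sigma^2/2,\qquad\|\mathcal E-1\|_{L^s}\le C_s\,\sigma e^{s\sigma^2}\quad(s\ge2),$$
*where $C_s$ depends only on $s$. In particular, if $b$ is $1$-Lipschitz, then*
$$H(\delta_{z'}P_T\,|\,\delta_zP_T)\le36\,r(z,z')^2.\tag{3.1}$$

*Proof.* Set
$$a(t)=x'-x+\psi(t)(v'-v),\qquad\chi(s)=1-3s^2+2s^3,\qquad y(t)=\chi(t/T)\,a(t).$$
The process $(X+y,V+\dot y)$ starts at $z'$ and equals $Z_T$ at time $T$. It solves (1.1) with force $b'$ and driving path $B+\int\zeta\,dt$, where
$$\sqrt{2\gamma}\,\zeta=\ddot y+\gamma\dot y+b(X)-b'(X+y).$$
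We have $\ddot a+\gamma\dot a=0$, $|a|\le\|z-z'\|$ and $|\dot a|\le T\|z-z'\|$. Also $|\chi'|\le3/2$ and $|\chi''|\le6$ on $[0,1]$. Hence $|\ddot y+\gamma\dot y|\le(6+3+\frac32)\|z-z'\|$, and so $\int_0^T|\zeta|^2dt\le\sigma^2$.

Let $\mathcal E_t$ be the stochastic exponential of $-\int\zeta\cdot dB$, and put $\mathcal E=\mathcal E_T$. Girsanov's theorem gives the law of $Z_T$ and the entropy bound. The $L^s$ bound follows from $\mathcal E-1=-\int_0^T\mathcal E_t\zeta_t\cdot dB_t$, the Burkholder–Davis–Gundy and Doob inequalities, and $\mathbb E[\mathcal E^s]\le e^{s(s-1)\sigma^2/2}$. Taking $b'=b$ and $h=0$ gives (3.1). ∎

## 4. Entropy bounds in different friction regimes

Assumption 2.1 is in force in this section. For $\nu=h\mu_*$ write $H(\nu)=H(\nu|\mu_*)$ and $I_x(\nu)=\int|\nabla_xh|^2/h\,d\mu_*$, and define $I_v$ likewise. Put
$$\tau=(1+2\gamma)^{-1},\qquad J=\tau^2I_x+I_v,\qquad c_0=\kappa\gamma\tau^2/80.$$
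Call $U$ *regular* if it is smooth and its derivatives of each order at least two are bounded.

The first lemma uses the time-dependent functional of Hérau [14] and Villani [25], with the dependence on $\gamma$ made explicit.

**Lemma 4.1.** *If $U$ is regular, then for every $\nu$,*
$$H(\nu P_\tau)+\frac{\gamma\tau}{78}\,J(\nu P_\tau)\le H(\nu),\tag{4.1}$$
$$H(\nu P_t)\le2e^{-2c_0t}H(\nu).\tag{4.2}$$

*Proof.* The adjoint of $P_t$ in $L^2(\mu_*)$ is its conjugate under $v\mapsto-v$. We may therefore work with $h_t=P_th$.

First let the density $h$ be a positive constant plus a nonnegative function in $C_c^\infty$. Then $h_t$ is bounded below and has bounded spatial derivatives on bounded time intervals, which justifies the computations below. The vectors $a=t\nabla_xh_t$ and $w=\nabla_vh_t$ satisfy
$$(\partial_t-\mathcal L)a=a/t-t\nabla^2U\,w,\qquad(\partial_t-\mathcal L)w=a/t-\gamma w.$$
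Let $F=t(|a-2w|^2+|w|^2)/h_t$ and $S=2\gamma tI_d-t^2\nabla^2U$. For $t\le\tau$, the operator norm of $S$ is at most $1$. Since $F$ is a convex function of $(h_t,a,w)$, the chain rule for $\mathcal L$ gives
$$\begin{aligned}h_t(\partial_t-\mathcal L)F&\le|a-2w|^2+|w|^2+2(a-2w)\cdot(Sw-a)+2w\cdot(a-\gamma tw)\\&\le-|a|^2+4|a||w|+9|w|^2\ \le\ 13|w|^2.\end{aligned}$$
The entropy has derivative $-\gamma I_v$. Hence $H(h_t\mu_*)+\frac\gamma{13}\int F\,d\mu_*$ is non-increasing on $[0,\tau]$. Since $|a-2w|^2+|w|^2\ge(|a|^2+|w|^2)/6$, we obtain (4.1).

A general density of finite entropy is a limit of such $h$, in $L^1$ and with converging entropies. The left side of (4.1) is lower semicontinuous, so (4.1) holds in general.

Tensorizing (2.1) with the Gaussian logarithmic Sobolev inequality gives $H\le I_x/(2\kappa)+I_v/2\le J/(2\kappa\tau^2)$. Each step of length $\tau$ therefore divides the entropy by at least $1+\kappa\gamma\tau^3/39\ge e^{2c_0\tau}$. As the entropy is non-increasing in time, (4.2) follows. ∎

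When the entropy is large, the following inequality is more efficient than (2.1).

**Lemma 4.2.** *Let $m=e^{-W}dy/\mathcal Z$ be a probability measure on $\mathbb R^n$, with $\nabla W$ $1$-Lipschitz. If $\nu$ has a finite second moment and Fisher information $I$ relative to $m$, then*
$$H(\nu|m)\le\sqrt{nI/8}+\int W\,d\nu+\log\mathcal Z.$$

*Proof.* Assume $I<\infty$. Let $\varphi$ be the Lebesgue density of $\nu$ and $I_0=\int|\nabla\varphi|^2/\varphi$. Integration by parts gives $I=I_0+\int(|\nabla W|^2-2\Delta W)\,d\nu\ge I_0-2n$. The Euclidean logarithmic Sobolev inequality [1, Section 6.2] is the first step in
$$\int\varphi\log\varphi\le\frac n2\log\frac{I_0}{2\pi en}\le\frac n2\log\Big(1+\frac I{2n}\Big).$$
Now use $\log(1+y)\le\sqrt y$. ∎

**Proposition 4.3.** *There is a time $t_0=CT^2/\gamma$ such that $H(\delta_zP_t)\le CD\,G(z)\,e^{-2c_0t}$ for all $z$ and all $t\ge t_0$.*

*Proof.* We may assume that $U$ is regular. Indeed, convolution with an even mollifier of radius $\delta$ changes $U$ by at most $\delta^2/2$ and $\nabla U$ by at most $\delta$. The mollified potentials satisfy Assumption 2.1, and (2.1) by the Holley–Stroock perturbation lemma, with constants tending to the original ones. Their transition laws and invariant measures converge weakly, and relative entropy is jointly lower semicontinuous.

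Since $c_0T^2/\gamma\le1$, by (4.2) it suffices to prove $H(\delta_zP_{t_0})\le CDG(z)$. Convexity of relative entropy, (3.1), (2.5) and Lemma 2.2 give
$$H(\delta_zP_T)\le36\int r(z,z')^2\mu_*(dz')\le CT\gamma^{-3}NG(z).\tag{4.3}$$

*(i) $\gamma\ge1$.* Here $T\gamma^{-3}N=N/T^2\le D$, so (4.3) suffices.

*(ii) $\gamma<1$.* Here $T=1$, $N\le D$ and $\tau\ge1/3$. Let $H_n$ and $J_n$ be the values of $H$ and $J$ at $\delta_zP_{1+n\tau}$.

We apply Lemma 4.2 with $W=U+|v|^2/2\le4\mathcal V$. As $U\ge0$, the quantity $\log\int e^{-U}$ is at most the differential entropy of $\pi$. That entropy is at most $\frac d2\log(2\pi e/\kappa)$, because (2.1) bounds the covariance of $\pi$ by $\kappa^{-1}I_d$. Together with Lemma 2.2, this yields
$$H_n\le E+\tfrac32\sqrt{dJ_n},\qquad\text{where }E=CDG(z)\ge d.$$
If $H_{n+1}\ge2E$, then $J_{n+1}\ge H_{n+1}^2/(9d)$, and (4.1) gives
$$H_n-H_{n+1}\ge\frac{\gamma}{2106\,d}\,H_{n+1}^2.$$
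For $y\ge2E$, the sequence $(H_n)$ therefore has at most $1+2106d/(\gamma y)$ terms in $[y,2y)$. By (4.3), $H_0\le C\gamma^{-3}E$. Summing over $y=2E,4E,\dots$ shows that $H_n<2E$ after at most
$$C+3\log_2(1/\gamma)+2106/\gamma\le C/\gamma$$
steps. ∎

**Proof of Theorem 2.3.** For a signed measure $\xi$ write $\|\xi\|_G=\int G\,d|\xi|$. A maximal coupling shows that $\mathcal W_\rho(\nu,\nu')\le\|\nu-\nu'\|_G$. We use a weighted Pinsker inequality in the spirit of [3]:
$$\|\nu-\nu'\|_G\le\big(\|G\|_{L^2(\nu)}+\|G\|_{L^2(\nu')}\big)\min\big(2,H(\nu|\nu')\big)^{1/2}.\tag{4.4}$$
To see it, factor the difference of the densities as $(\sqrt\varphi-\sqrt{\varphi'})(\sqrt\varphi+\sqrt{\varphi'})$. Then apply the Cauchy–Schwarz inequality and $\int(\sqrt\varphi-\sqrt{\varphi'})^2\le\min(2,H(\nu|\nu'))$.

For $t\ge t_0$, (4.4), Lemma 2.2 and Proposition 4.3 give
$$\|\delta_zP_t-\mu_*\|_G\le\big(3+e^{-\lambda\gamma t}G(z)\big)\min\big(\sqrt2,\ C\sqrt{DG(z)}\,e^{-c_0t}\big)\le C\sqrt D\,e^{-ct}G(z).$$
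The final bound also holds for $t\le t_0$, since the left side is at most $6G(z)$ and $ct_0\le C$. Integrating it against a signed measure $\xi$ of total mass zero yields
$$\|\xi P_t\|_G\le C\sqrt D\,e^{-ct}\|\xi\|_G.$$

Take $\xi=\delta_zP_T-\delta_{z'}P_T$. By (4.4), (3.1) and Lemma 2.2, $\|\xi\|_G\le18\rho(z,z')$. Since $cT\le1$, we obtain
$$\|\delta_zP_t-\delta_{z'}P_t\|_G\le C\sqrt D\,e^{-ct}\rho(z,z')\qquad\text{for }t\ge T.$$
For $t\le T$, Lemmas 3.1 and 2.2 give $\mathbb E\rho(Z_t,Z'_t)\le21\rho(z,z')$ under synchronous coupling. Integrating these two bounds against a coupling of $\mu$ and $\nu$ completes the proof. ∎

**Proof of Corollary 2.4.** Strong convexity gives $x\cdot\nabla U\ge U+m|x|^2/2$, and hence Assumption 2.1. It also gives (2.1) with $\kappa=m$, and it is preserved by mollification. For regular $m$-strongly convex $U$ and $\gamma=\sqrt m$, Lu [18, Theorem 2.3 with $\Gamma=1$] proves
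$$H(\nu P_t)\le\tfrac{13}{11}\,e^{-\sqrt m\,t/26}H(\nu).$$
Use this in place of (4.2). The two preceding proofs then apply with $c_0=\gamma/52$, since $T=1$ and $c_0T^2/\gamma\le1$. ∎

## 5. Contractivity in $L^p$ Wasserstein distances

In this section, constants may depend on the parameters in Assumption 2.8 and on integrability exponents. They never depend on $d$, $t$ or the starting points.

**Proof of Theorem 2.9.**

*Step 1: A contractive reference force.* Let $\omega=\sqrt{k-\gamma^2/4}$ and fix $\eta'\in(\eta,\gamma\omega)$. Choose a maximal $R_0$-separated subset of $\mathbb R^d$, where $R_0=(M+1)/(\eta'-\eta)$. On this set, $x\mapsto b(x)+Kx$ is $\eta'$-Lipschitz. By Kirszbraun's theorem, its restriction to the set has an $\eta'$-Lipschitz extension $g$ to $\mathbb R^d$. The force $b_0(x)=-Kx+g(x)$ then satisfies
$$|b-b_0|\le h:=(\eta+\eta')R_0+M.$$
Assumption 2.8 also bounds the operator norm of $K$ by $1+\eta$.

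Suppose that $|\ddot y+\gamma\dot y+Ky|\le\eta'|y|+j(t)$. The quadratic form $Q=|\dot y+\gamma y/2|^2+y\cdot(K-\gamma^2/4)y$ is equivalent to $|(y,\dot y)|^2$, and
$$\dot Q\le-\gamma Q+2|\dot y+\gamma y/2|\,(\eta'|y|+j)\le-2\alpha Q+2j\sqrt Q,\qquad2\alpha:=\gamma-\eta'/\omega>0.$$
Consequently,
$$|(y,\dot y)(t)|\le Ce^{-\alpha t}|(y,\dot y)(0)|+C\int_0^te^{-\alpha(t-s)}j(s)\,ds.\tag{5.1}$$
In particular, two synchronously coupled solutions, each with force $b$ or $b_0$, satisfy
$$|Z_t-Z_t'|\le C_0e^{-\alpha t}|z-z'|+C_0\qquad\text{almost surely},\tag{5.2}$$
for a constant $C_0$ that we now fix.

*Step 2: Comparison of transition laws.* Let $\nu,\nu'$ be the laws at a time $t\ge T$ of two such solutions, with $|z-z'|\le4C_0$. We claim that
$$\|f\|_{L^s(\nu')}\le C\|f\|_{L^{s'}(\nu)}\qquad\text{for }1\le s<s'<\infty.\tag{5.3}$$
At time $t-T$ the two solutions are at bounded distance, by (5.2). If $P,P'$ are their semigroups, Lemma 3.2 and Hölder's inequality give
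$$P_T'|f|^s(Z'_{t-T})\le C\big(P_T|f|^{s'}(Z_{t-T})\big)^{s/s'}.$$
Taking expectations and using Jensen's inequality proves (5.3).

*Step 3: A uniform Poincaré inequality.* Let $t\ge T$ and $\nu=\delta_zP_t$, and let $\nu_0$ be the corresponding law for the force $b_0$. Both laws are absolutely continuous, by Girsanov's theorem and comparison with the Gaussian process with zero force.

The solution with force $b_0$ is a continuous function of the driving path. By (5.1), its value at time $t$ is $C$-Lipschitz for the Cameron–Martin norm. Pisier's inequality [22] states that
$$\|F-\mathbb EF\|_{L^s}\le C_s\|\nabla F\|_{L^s}$$
for Lipschitz functions $F$ of a standard Gaussian vector, with $C_s$ independent of the dimension. Apply it to the solutions driven by polygonal approximations of $B$ and pass to the limit. This gives
$$\|f-\nu_0(f)\|_{L^s(\nu_0)}\le C\|\nabla f\|_{L^s(\nu_0)}$$
for $f\in C_b^1$. By mollification and absolute continuity, it extends to bounded Lipschitz $f$.

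Use this inequality at an exponent strictly between $s$ and $q$, and apply (5.3) once in each direction. We obtain
$$\|f-\nu_0(f)\|_{L^s(\nu)}\le C\|\nabla f\|_{L^q(\nu)}\qquad\text{for }1\le s<q<\infty.\tag{5.4}$$

*Step 4: Decay in total variation.* We adapt the proof of Harris' theorem in [12]. Write $d_{TV}(\nu,\nu')=\sup_S|\nu(S)-\nu'(S)|$. Choose $t_1\ge T$ with $C_0e^{-\alpha t_1}\le1/4$. By (5.2),
$$\mathcal W^1(\delta_zP_{t_1},\delta_{z'}P_{t_1})\le|z-z'|/4+C_0.$$
If $|z-z'|\le4C_0$, then (5.3) gives $\delta_{z'}P_{t_1}(S)\le C\,\delta_zP_{t_1}(S)^{1/2}$ for all Borel sets $S$. Hence these two laws have total variation distance at most $1-\varepsilon$, for some $\varepsilon\in(0,1)$.

Put $\beta=\varepsilon/(2C_0)$ and $d_\beta=d_{TV}+\beta\mathcal W^1$. This is the Kantorovich distance for the cost $1_{z\ne z'}+\beta|z-z'|$, because an optimal $\mathcal W^1$ coupling may leave common mass in place. We have shown that
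$$d_\beta(\delta_zP_{t_1},\delta_{z'}P_{t_1})\le\begin{cases}1-\varepsilon/2+\beta|z-z'|/4&\text{if }|z-z'|\le4C_0,\\1+\beta|z-z'|/2&\text{otherwise.}\end{cases}$$
In both cases the bound is at most $(1-\varepsilon/3)(1+\beta|z-z'|)$. So $P_{t_1}$ contracts $d_\beta$ by the factor $1-\varepsilon/3$.

Lemma 3.1, (3.1) and Pinsker's inequality give $d_\beta(\delta_zP_T,\delta_{z'}P_T)\le C|z-z'|$. As total variation is non-increasing in time, there is $c_1>0$ such that
$$d_{TV}(\delta_zP_t,\delta_{z'}P_t)\le Ce^{-c_1t}|z-z'|\qquad\text{for }t\ge T.\tag{5.5}$$

*Step 5: From total variation to $\mathcal W^p$.* Let $p>1$, $q=p/(p-1)$, $t\ge T$ and $|z-z'|\le1$. Put $\nu=\delta_zP_t$, $\nu'=\delta_{z'}P_t$ and $\varphi=d\nu'/d\nu-1$.

By Lemma 3.2, $\varphi(Z_t)=\mathbb E[\mathcal E-1\,|\,Z_t]$, so $\|\varphi\|_{L^{4p}(\nu)}\le C|z-z'|$. Interpolation with the $L^1$ bound (5.5) gives
$$\|\varphi\|_{L^{2p}(\nu)}\le Ce^{-c_1t/(4p)}|z-z'|.$$
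The exponent conjugate to $2p$ is smaller than $q$. Hölder's inequality and (5.4) therefore yield, for bounded Lipschitz $f$,
$$\Big|\int f\,d(\nu'-\nu)\Big|\le\Gamma\,\|\nabla f\|_{L^q(\nu)},\qquad\Gamma=Ce^{-c_1t/(4p)}|z-z'|.$$

This implies $\mathcal W^p(\nu,\nu')\le p\Gamma$, by an argument of Ledoux [16] which we recall. The Hopf–Lax function $f_s(y)=\inf_x\{f(x)+|x-y|^p/(ps^{p-1})\}$ is Lipschitz and solves $\partial_sf_s=-|\nabla f_s|^q/q$ almost everywhere. Let $\nu_s=\nu'+(1-s)^p(\nu-\nu')$ and $n_s=\|\nabla f_s\|_{L^q(\nu)}$. Since $\nu_s\ge(1-s)^p\nu$, Young's inequality gives
$$\frac d{ds}\int f_s\,d\nu_s\le p(1-s)^{p-1}\Gamma n_s-\frac{(1-s)^pn_s^q}q\le\frac{(p\Gamma)^p}p.$$
Integration over $s\in[0,1]$ and Kantorovich duality prove the claim.

The triangle inequality along a segment removes the restriction $|z-z'|\le1$. Lemma 3.1 covers $t\le T$, and $\mathcal W^1\le\mathcal W^2$ covers $p=1$. This proves (2.4) for Dirac masses, with $c=c_1/8$. Convexity of $(\mathcal W^p)^p$ extends it to all $\mu,\nu$. ∎

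## 6. Sharpness of the bounds

**Proof of Theorem 2.10.** Here we normalize only $u=1$. Put $k=(m_1+m_2)/2$ and $\eta_0=(m_2-m_1)/2$. For $\gamma^2\le2k$, the quantity $\gamma^2(k-\gamma^2/4)-\eta_0^2$ has the sign of $\gamma-\gamma_*$.

*Part 1.* A segment meets the exceptional ball in a set of bounded length. So if $\gamma^2\le2k$, Assumption 2.8 holds with $K=kI_d$ and $\eta=\eta_0$. If $\gamma^2>2k$, it holds with $K=\frac{\gamma^2}2I_d$ and $\eta=\eta_0+\gamma^2/2-k<\gamma^2/2$.

*Part 2.* We let a damped rotation in one plane drive a parametric resonance in another. Rotating counterexamples also appear in the study of the heavy-ball method [9].

Put $k'=k-\gamma^2/4$ and $\omega=\sqrt{k-\gamma^2/2}$. Choose $\eta$ with $\gamma\sqrt{k'}<\eta<\eta_0$, and note that $|k'-k|<\eta$. On $\mathbb C^2=\mathbb R^4$ define
$$U(w,y)=\frac{k'}2|w|^2+\frac k2|y|^2-\frac\eta2\,\chi\Big(\frac{|y|}{|w|}\Big)\frac{\mathrm{Re}(y^2\bar w^2)}{|w|^2},$$
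where the last term is zero for $w=0$. Here $\chi$ is a smooth cutoff with values in $[0,1]$, equal to $1$ near $0$ and to $0$ on $[\delta,\infty)$, with $|s\chi'|+|s^2\chi''|\le\delta$. It is obtained by letting $\chi$ vary slowly in $\log s$.

The function $U$ is homogeneous of degree two and smooth away from the origin. Up to an error $O(\delta)$, its Hessian is block diagonal with eigenvalues $k',k',k\pm\eta\chi$. For small $\delta$ the spectrum thus lies in $[m_1,m_2]$.

Without noise, (1.1) has the solution $w(t)=e^{(-\gamma/2+i\omega)t}$, $y(t)=0$. The linearized equation for $y$ along this solution is
$$\ddot y+\gamma\dot y+ky=\eta e^{2i\omega t}\bar y.$$
Let $q(s)=s^2+\gamma s+k$. For real $\sigma$, there is a solution $y=\xi e^{(\sigma+i\omega)t}$ with $\xi\ne0$ whenever $|q(\sigma+i\omega)|=\eta$. Since $|q(i\omega)|=\gamma\sqrt{k'}<\eta$, this happens for some $\sigma>0$. The noise-free flow $\Phi_t$ therefore has Lipschitz constant at least $e^{\sigma t}$.

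By homogeneity, if $Z$ starts at $nz$, then $Z/n$ solves (1.1) with the noise divided by $n$. Hence
$$n^{-1}\mathcal W^1(\delta_{nz}P_t,\delta_{nz'}P_t)\to|\Phi_t(z)-\Phi_t(z')|\qquad\text{as }n\to\infty,$$
and the assertion follows. ∎

**Proof of Proposition 2.7.** For part 1, take $U=|x|^2/2$. Since $\rho$ dominates a multiple of $|z-z'|$, differences of means decay at rate $c$. They solve $\ddot y+\gamma\dot y+y=0$, whose slowest decay rate is at most $\min(\gamma/2,2/\gamma)$.

For the other parts, suppose that $U$ is symmetric about a hyperplane $\{x_1=a\}$ and that $\pi(|x_1-a|\le1)\le\delta\le1/4$. Let $f$ be $x_1-a$ truncated to $[-1,1]$, and let $\mu_\pm=(1\pm f)\mu_*$. Then $|f(z)-f(z')|\le2\rho(z,z')$ and $\mathcal W_\rho(\mu_+,\mu_-)\le2\int G\,d\mu_*\le3$.

For the stationary process, position and velocity are independent at each time, so $\mathbb E|f(Z_t)-f(Z_0)|\le t\delta$. Therefore
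$$6C_1e^{-ct}\ge\int P_tf\,d(\mu_+-\mu_-)=2\,\mathbb E[f(Z_0)f(Z_t)]\ge2(1-\delta-t\delta).$$
Taking $t=1/(4\delta)$ gives $c\le4\delta\log(6C_1)$.

For part 2, let $R'=(1-\ell^{-1})\mathcal R$. Take $U(0)=U'(0)=0$, with $U''=-1$ on $[R'/4,3R'/4]$ and $U''=1$ elsewhere. This double well satisfies Assumption 2.5 and has a barrier of height $\mathcal B$ at $a=R'/2$. We may take $\delta=2e^{-\mathcal B}$.

For part 3, take
$$U(x)=\frac{|x|^2}{2\ell}+\alpha|x|^2\phi\big(x_1^2/|x|^2\big),$$
where $\phi\ge0$ is smooth, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,1]$. For $\ell\ge2$ and a small universal $\alpha>0$, the gradient is $1$-Lipschitz. Moreover, $x\cdot\nabla U=2U\ge|x|^2/\ell$.

On $\{|x_1|\le1\}$ we have $U\ge\alpha(|x|^2-4)$. On the cone $\{x_1^2\ge|x|^2/2\}$, which contains a fraction at least $C^{-d}$ of all directions, we have $U=|x|^2/(2\ell)$. So we may take $\delta=(C/\ell)^{d/2}$. ∎

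## Appendix A. Drift conditions and functional inequalities

**Proof of Lemma 2.2.** By [8, Lemma 2.2], $\mathcal L\mathcal V\le\gamma(d+A-\lambda\mathcal V)$. By (2.5), $|\nabla_v\mathcal V|^2\le4\mathcal V$. Hence
$$\mathcal L\mathcal V^2=2\mathcal V\mathcal L\mathcal V+2\gamma|\nabla_v\mathcal V|^2\le2\lambda\gamma\,\mathcal V(N-\mathcal V).$$
Thus $y=(P_t\mathcal V^2)^{1/2}$ satisfies $\dot y\le\lambda\gamma(N-y)$, which gives the first claim. For the second, let $t\to\infty$ and then $n\to\infty$ in $\int\min(\mathcal V^2,n)\,d\mu_*\le\int\min(P_t\mathcal V^2,n)\,d\mu_*$. ∎

Assumption 2.1 implies Assumption 2.5 after a translation and the subtraction of a constant. So (2.1) follows from the next lemma; its qualitative content is known [6]. To see that $\kappa\le1$, let $\bar x$ be the mean of $\pi$. Then
$$d=\int(x-\bar x)\cdot(\nabla U(x)-\nabla U(\bar x))\,d\pi\le\int|x-\bar x|^2d\pi\le d/\kappa.$$

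**Lemma A.1.** *Under Assumption 2.5, (2.1) holds with $\kappa^{-1}=Cd^2\bar\ell^{\,3}(e\bar\ell)^{d/2}e^{\mathcal B}$.*

*Proof.* Write $a=\bar\ell$ and $E=(ea)^{d/2}$.

*Step 1: Barriers along rays.* Fix a unit vector $\omega$ and let $g(s)=U(s\omega)$. The Lipschitz bound gives
$$g'(s)\ge\mathcal R/\ell-(\mathcal R-s)\qquad\text{for }0\le s\le\mathcal R.$$
Hence $g'\ge0$ beyond $R'=(1-\ell^{-1})\mathcal R$, and
$$x\cdot\nabla U(x)\ge|x|^2/\ell-\mathcal R^2/4\qquad\text{for all }x.\tag{A.1}$$

If the supremum of $g(t)-g(s)$ over $0\le t\le s$ is positive, it is attained at critical points $0<t<s\le R'$. Between two critical points at distance $y$, the function $g$ changes by at most $y^2/4$. Since $0$ is critical and $g(s)\ge g(0)$, the supremum is at most $\min(t,s-t)^2/4\le\mathcal B$.

Using also $g'(s)\ge s/a$ for $s\ge\mathcal R$, and $\mathcal R^2\le ad$, we obtain for $0\le t\le s$
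$$g(t)-g(s)\le\mathcal B+\frac d2-\frac{s^2-t^2}{2a},\qquad\frac{s^2}{2a}-\frac d2\le g(s)\le\frac{s^2}2.\tag{A.2}$$

*Step 2: Poincaré inequality.* Put $w(s)=n_ds^{d-1}e^{-g(s)}$ and $w_y(s)=n_ds^{d-1}e^{-s^2/(2y)}$, where $n_d$ is chosen so that $\int_0^\infty w_1=1$. Then
$$w_1\le w,\qquad\int_0^\infty w\le E,\qquad\int_0^\infty sw_y\,ds\le\sqrt{dy}\;y^{d/2}.$$
The function $w_y$ increases up to $s_y=\sqrt{(d-1)y}$. For $s\ge q\ge s_y$ we have $sw_y\le-yw_y'+s_yw_y$ and $w_y(s)\le w_y(q)e^{-(s-q)^2/(2y)}$. Therefore
$$\int_q^\infty sw_y\,ds\le3y\sqrt d\;w_y(q)\qquad\text{for }q\ge s_y.\tag{A.3}$$

Let $f\in C_b^1(\mathbb R^d)$ have mean zero under the standard Gaussian measure, and write $f(s)$ for $f(s\omega)$. We use $f(s)^2\le2f(t)^2+2|s-t|\,\big|\int_t^sf'^2\big|$ and integrate against $w(s)w_1(t)\,ds\,dt$. This gives
$$\int f^2w\le2E\int f^2w_1+2\int f'^2(B_1+B_2)\,w,\tag{A.4}$$
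where
$$B_1(q)=\frac1{w(q)}\int_q^\infty sw\,ds\int_0^qw_1,\qquad B_2(q)=\frac1{w(q)}\int_q^\infty tw_1\,dt\int_0^qw.$$

By (A.2), $w(s)/w(q)\le e^{\mathcal B+d/2}w_a(s)/w_a(q)$ for $s\ge q$. For $q\ge s_a$ apply (A.3). For $q\le s_a$ use $\int_0^qw_1\le qw_a(q)$. In both cases $B_1\le3daEe^{\mathcal B}$.

For $q\ge s_1$, (A.3) and $w\ge w_1$ give $B_2\le3\sqrt d\,E$. For $q\le s_1$ we have $\int_0^qw\le qe^{q^2/2}w(q)$, so $B_2\le de^{d/2}$.

Now integrate (A.4) over $\omega$. Bound the first term on the right by the Gaussian Poincaré inequality and $w_1\le w$. We find
$$\mathrm{Var}_\pi(f)\le C_P\int|\nabla f|^2d\pi,\qquad C_P=14\,daEe^{\mathcal B}.$$

*Step 3: Tightening.* Let $\nu$ have a finite second moment and Fisher information $I$ relative to $\pi$. Integration by parts gives
$$\int x\cdot\nabla U\,d\nu\le d+\Big(I\int|x|^2d\nu\Big)^{1/2}.$$
By (A.1), it follows that $\int|x|^2d\nu\le a^2(I+3d)$. Lemma 4.2 and (A.2) then give $H(\nu|\pi)\le Ca^2(I+d)$.

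By Rothaus' lemma [1, Section 5.1], a bound $H\le A_1I+A_2$ together with a Poincaré inequality implies (2.1) with $2/\kappa=4A_1+(A_2+2)C_P$. This proves the lemma. ∎

**Proof of Corollary 2.6.** We have $U+\gamma^2|x|^2/4\le T^2|x|^2$. So (A.1) gives Assumption 2.1 with $\lambda=1/(4\ell T^2)$ and $A=\mathcal R^2/8$. Insert these values and the constant $\kappa$ of Lemma A.1 into Theorem 2.3. Since $\gamma/T^2=\min(\gamma,1/\gamma)$, the rate satisfies (2.3). Since $\mathcal R^2\le\bar\ell d$, we have $\log(1/\kappa)\le C\bar\ell d$ and $D\le C\bar\ell^{\,2}d^2$. ∎

## References

[1] D. Bakry, I. Gentil, M. Ledoux. *Analysis and Geometry of Markov Diffusion Operators.* Springer, 2014.

[2] J. Bedrossian, K. Liss. Quantitative spectral gaps for hypoelliptic stochastic differential equations with small noise. *Probab. Math. Phys.* 2 (2021).

[3] F. Bolley, C. Villani. Weighted Csiszár–Kullback–Pinsker inequalities and applications to transportation inequalities. *Ann. Fac. Sci. Toulouse* 14 (2005).

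[4] E. Camrud, D. Herzog, G. Stoltz, M. Gordina. Weighted $L^2$-contractivity of Langevin dynamics with singular potentials. arXiv:2104.10574.

[5] Y. Cao, J. Lu, L. Wang. On explicit $L^2$-convergence rate estimate for underdamped Langevin dynamics. arXiv:1908.04746.

[6] P. Cattiaux, A. Guillin, L. Wu. A note on Talagrand's transportation inequality and logarithmic Sobolev inequality. *Probab. Theory Related Fields* 148 (2010).

[7] X. Cheng, N. Chatterji, Y. Abbasi-Yadkori, P. Bartlett, M. Jordan. Sharp convergence rates for Langevin dynamics in the nonconvex setting. arXiv:1805.01648.

[8] A. Eberle, A. Guillin, R. Zimmer. Couplings and quantitative contraction rates for Langevin dynamics. *Ann. Probab.* 47 (2019). arXiv:1703.01617.

[9] B. Goujaud, A. Taylor, A. Dieuleveut. Provable non-accelerations of the heavy-ball method. arXiv:2307.11291.

[10] A. Guillin, P. Le Bris, P. Monmarché. Convergence rates for the Vlasov–Fokker–Planck equation and uniform in time propagation of chaos in non convex cases. *Electron. J. Probab.* 27 (2022).

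[11] A. Guillin, F.-Y. Wang. Degenerate Fokker–Planck equations: Bismut formula, gradient estimate and Harnack inequality. *J. Differential Equations* 253 (2012).

[12] M. Hairer, J. Mattingly. Yet another look at Harris' ergodic theorem for Markov chains. *Progr. Probab.* 63 (2011).

[13] M. Hairer, J. Mattingly, M. Scheutzow. Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations. *Probab. Theory Related Fields* 149 (2011).

[14] F. Hérau. Short and long time behavior of the Fokker–Planck equation in a confining potential and applications. *J. Funct. Anal.* 244 (2007).

[15] S. Huang, X. Li. Exponential contraction for underdamped Langevin diffusions with superlinear forces. arXiv:2608.10876.

[16] M. Ledoux. On optimal matching of Gaussian samples. *Zap. Nauchn. Sem. POMI* 457 (2017).

[17] B. Li, J. Lu. Space-time HWI inequalities and the Wasserstein current for kinetic equations. arXiv:2611.04831.

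[18] J. Lu. A sharp hypocoercive entropy decay estimate for underdamped Langevin dynamics. arXiv:2605.01933.

[19] S. Mischler, C. Mouhot. Exponential stability of slowly decaying solutions to the kinetic-Fokker–Planck equation. *Arch. Ration. Mech. Anal.* 221 (2016).

[20] P. Monmarché. Almost sure contraction for diffusions on $\mathbb R^d$. Application to generalised Langevin diffusions. arXiv:2009.10828.

[21] P. Monmarché. Long-time $L^p$ Wasserstein contraction for diffusion processes without global dissipativity. arXiv:2603.00773.

[22] G. Pisier. Probabilistic methods in the geometry of Banach spaces. *Lecture Notes in Math.* 1206, Springer, 1986.

[23] M. Raginsky, A. Rakhlin, M. Telgarsky. Non-convex learning via stochastic gradient Langevin dynamics: a nonasymptotic analysis. *COLT*, 2017.

[24] K. Schuh. Global contractivity for Langevin dynamics with distribution-dependent forces and uniform in time propagation of chaos. arXiv:2206.03082.

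[25] C. Villani. Hypocoercivity. *Mem. Amer. Math. Soc.* 202 (2009).
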